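\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Dissipative solutions of the 2CH system]{Dissipative solutions of the
two-component Camassa--Holm system under optimal growth conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q53, 35A02; Secondary: 35B35, 37K10}
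\keywords{Two-component Camassa--Holm system, dissipative solutions, uniqueness,
unbounded initial data}

\begin{abstract}
We prove that the two-component Camassa--Holm system has a global dissipative
solution for all initial data whose local $H^1\times L^2$ norm is $o(|x|)$, and a
local one if this norm is $O(|x|)$. No asymptotics are prescribed, and bounded data
give solutions that are bounded uniformly in time. The solution is stable, and it is
unique among weak solutions of linear growth that satisfy an admissibility condition
on the vacuum set. Both growth conditions are optimal for existence, and uniqueness
fails among solutions that grow like $|x|^{1+\eps}$.
\end{abstract}
\maketitle

\section{Introduction}

We establish existence, uniqueness and stability of dissipative weak solutions of the
two-component Camassa--Holm (2CH) system
\begin{equation}\label{eq:2CH}
\begin{aligned}
u_t-u_{txx}+\kappa u_x+3uu_x-2u_xu_{xx}-uu_{xxx}+\eta\rho\rho_x&=0,\\
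\rho_t+(u\rho)_x&=0,
\end{aligned}
\end{equation}
where $\kappa\in\R$ and $\eta>0$. The initial data
$(u_0,\rho_0)\in H^1_\loc(\R)\times L^2_\loc(\R)$ need not have limits at infinity,
and they may be unbounded. We measure the size of a solution by
\begin{equation}\label{eq:N}
\N(t,x)=\Big(\int_{x-1}^{x+1}(u^2+u_x^2+\rho^2)(t,z)\,dz\Big)^{1/2},
\qquad \N_0(x)=\N(0,x).
\end{equation}
The system was derived as a shallow water model in \cite{CI}. For $\rho=0$ it is the
Camassa--Holm (CH) equation \cite{CH}.

Solutions may break, in the sense that $u_x$ becomes unbounded and energy
concentrates. Conservative solutions release this energy again \cite{BC1,HR1}, while
dissipative solutions discard it \cite{XZ,BC2,HR2}. For the 2CH system, Grunert,
Holden and Raynaud constructed conservative solutions in \cite{GHRc,GHRp},
dissipative solutions in \cite{GHR}, and intermediate ones in \cite{GHRa}. The main
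theorem of \cite{GHR}, which is our starting point, gives a semigroup of dissipative
solutions when $u_0$ is an $H^1$ perturbation of a smooth step and $\rho_0$ is an
$L^2$ perturbation of a constant. For the conservative flow, Eckhardt and Kostenko
\cite{EK} allow essentially arbitrary bounded behavior at one end of the line, but
require strong decay at the other.

Uniqueness of dissipative solutions is known for the scalar CH equation in $H^1(\R)$
under a one-sided bound on $u_x$, by work of Jamr\'oz \cite{J} and Grunert \cite{G}.
It is also known for the Hunter--Saxton equation \cite{D} and, by recent work of Gao
and Liu \cite{GL}, for its two-component version, where the characteristics are
explicit. We know of no corresponding result for \eqref{eq:2CH}.

Our main result, Theorem~\ref{th:main}, goes beyond these works in three ways.

First, all assumptions on the asymptotics are removed. A dissipative solution exists
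for all time if $\N_0(x)=o(|x|)$, and for a time of order $1/a$ if
$\limsup_{|x|\to\infty}\N_0(x)/|x|=a<\infty$. If $\N_0$ is bounded, then
$\sup_{t,x}\N\le B\sup_x\N_0$ with a universal constant $B$. This covers, for
example, almost periodic data and densities with two different limits.

Second, the solution is unique among all weak solutions with $\N=O(|x|)$ that attain
their data strongly and satisfy
\[
\ind_{\{\rho=0\}}\max(u_x,0)\in L^3_\loc((0,T)\times\R).
\]
No condition on $u_x$ is imposed where $\rho\ne0$. For $\rho=0$ this is weaker than
the conditions in \cite{J,G}. The solution depends continuously on the data in
$H^1_\loc\times L^2_\loc$, provided that the perturbation fills only a small part of
the vacuum.

Third, the assumptions are sharp. Given a positive nondecreasing function $g$, all
data with $\N_0(x)\le g(|x|)$ have a local weak solution if and only if $g(r)=O(r)$,
and a global one if and only if $g(r)=o(r)$ (Theorem~\ref{th:nonex}). The exponent
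$3$ cannot be lowered (Remark~\ref{rem:sharp}). Finally, as in Tychonoff's example
for the heat equation, uniqueness fails among solutions with $\N=O(|x|^{1+\eps})$,
even if $\N_0=o(|x|)$ (Theorem~\ref{th:nonuniq}). The second solution contains a
peakon that arrives from infinity in finite time and is slowed down by absorbing
antipeakons. We leave open whether the growth restriction on the solution can be
dropped when the data are bounded.

Let us describe the method. Along characteristics, $w=u_x+i\rho$ solves a Riccati
equation, which is linearized by $w=2\psi_t/\psi$. The complex Riccati equation
appears in \cite{GL} for the Hunter--Saxton system, and the linearization is known
for the scalar CH equation; see, e.g., \cite[(4.2)]{LYY}. In
Section~\ref{sec:lag} we show that a weak solution is dissipative precisely when
every particle is removed at the first zero of $\psi$. The use of nonunique and of
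backward characteristics there follows \cite{D,J}.

The central a priori estimate comes from the isospectral problem. For the
conservative flow it was shown in \cite{EK} that the spectral gap at zero gives an
almost conserved quantity, and the Lax pair was written in Lagrangian variables in
\cite{EG}. In Section~\ref{sec:stab} we prove a local version for the dissipative
flow: positivity of the associated quadratic form is propagated with finite speed,
and dissipation can only improve it. No inverse spectral theory is needed. The only
existence result we import is that of \cite{GHR} for compactly supported data.

\section{Eulerian setting}\label{sec:euler}

Replacing $(u,\rho)$ by
$(u(t,x-\kappa t/2)+\kappa/2,\sqrt\eta\,\rho(t,x-\kappa t/2))$ reduces
\eqref{eq:2CH} to the case $\kappa=0$, $\eta=1$, and does not affect the growth
classes below. From now on we consider only this case, in which the system reads
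\begin{equation}\label{eq:sys}
u_t+uu_x+P_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad
P=\tfrac12e^{-|\cdot|}*\big(u^2+\tfrac12|w|^2\big),
\end{equation}
with $w=u_x+i\rho$. It is invariant under the scaling
$(u,\rho)\mapsto\lambda(u,\rho)(\lambda t,x)$ and under the reflection
$(u,\rho)\mapsto(-u,\rho)(t,-x)$.

\begin{definition}
Let $0<T\le\infty$. A \emph{weak solution} on $[0,T)$ consists of a continuous
function $u$ with $u(t)\in H^1_\loc$ and a weakly continuous map
$t\mapsto\rho(t)\in L^2_\loc$, such that
\[
\sup_{t\le T'}\int_\R e^{-|x|}(u^2+|w|^2)(t,x)\,dx<\infty
\quad\text{for all }T'<T,
\]
and \eqref{eq:sys} holds in the sense of distributions. It is \emph{of linear growth}
if $\N(t,x)/(1+|x|)$ is bounded on $[0,T']\times\R$ for all $T'<T$.
\end{definition}

\begin{definition}
A weak solution is \emph{dissipative} if
\begin{enumerate}
\item[(D1)] $(u,\rho)(t)\to(u_0,\rho_0)$ in $H^1_\loc\times L^2_\loc$ as
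$t\downarrow0$;
\item[(D2)] $\ind_{\{\rho=0\}}\max(u_x,0)\in L^3_\loc((0,T)\times\R)$.
\end{enumerate}
\end{definition}

For any weak solution, $t\mapsto w(t)$ is weakly continuous in $L^2_\loc$, the
function $P$ is locally bounded, $|P_x|\le P$, and $|u|\le\N$. If
$\N\le b+a|x|$ with $0\le a\le b$, then $P\le C(b+a|x|)^2$. Unless stated otherwise,
$C$ denotes an absolute constant.

\section{Lagrangian setting}\label{sec:lag}

Throughout this section $(u,\rho)$ is a weak solution of linear growth on $[0,T)$.

\subsection{Characteristics of general weak solutions}

A \emph{characteristic} is a $C^1$ solution of $\dot\gamma=u(t,\gamma)$. By Peano's
theorem and the growth bound, every point lies on a characteristic defined on
$[0,T)$. Maxima and minima of characteristics are characteristics. In particular, the
largest characteristic through $(s,\xi)$ is a nondecreasing function of $\xi$. The
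following lemma adapts an argument of Dafermos \cite{D}.

\begin{lemma}\label{lem:char}
Along any characteristic, $\frac{d}{dt}u(t,\gamma)=-P_x(t,\gamma)$. For any two
characteristics, $\int_{\gamma_1}^{\gamma_2}\rho\,dx$ is independent of $t$.
\end{lemma}

\begin{proof}
Let $\vartheta_\eps$ be a standard mollifier supported in $[-\eps,\eps]$. Then
\[
\frac{d}{dt}\int\vartheta_\eps(x-\gamma)u\,dx
=-\int\vartheta_\eps(x-\gamma)\big((u-u(t,\gamma))u_x+P_x\big)dx .
\]
If $\Theta_\eps'=\vartheta_\eps$, the time derivative of
$\int(\Theta_\eps(x-\gamma_1)-\Theta_\eps(x-\gamma_2))\rho\,dx$ is the difference of
the terms $\int\vartheta_\eps(x-\gamma_j)(u-u(t,\gamma_j))\rho\,dx$. By the
Cauchy--Schwarz inequality,
\[
\int\vartheta_\eps(x-\gamma)\,|u-u(t,\gamma)|\,|w|\,dx
\le C\int_{\gamma-\eps}^{\gamma+\eps}|w|^2dx ,
\]
which tends to zero boundedly as $\eps\to0$. Since $P_x(t,\cdot)$ is continuous, both
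claims follow.
\end{proof}

Given a family of characteristics $y(t,\xi)$, we write
\[
U=u(t,y),\qquad Q=P_x(t,y),\qquad F=U^2-P(t,y),
\]
and we consider, for fixed $\xi$, complex solutions of
\begin{equation}\label{eq:psi}
\psi_{tt}=\tfrac12F\psi .
\end{equation}

\begin{lemma}\label{lem:family}
Let $s\in[0,T)$, and let $y(\cdot,\xi)$, with $\xi$ in an open interval, be
characteristics that are nondecreasing in $\xi$ and satisfy $y(s,\xi)=\xi$. Put
$r=\rho(s,\xi)$. There is a function $q(t,\xi)\ge0$, of class $C^1$ in $t$, with the
following properties.
\begin{enumerate}
\item[(i)] For every $t$, the absolutely continuous part of the measure $dy(t,\cdot)$
is $q\,d\xi$, and $w(t,y)q=q_t+ir$ for a.e.\ $\xi$.
\item[(ii)] For a.e.\ $\xi$ and every component of $\{t: q(t,\xi)>0\}$, there is a
solution of \eqref{eq:psi} such that $q=|\psi|^2$ and $(q_t+ir)/q=2\psi_t/\psi$ on
that component.
\end{enumerate}
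\end{lemma}

\begin{proof}
We may restrict to bounded sets of labels and compact sets of times. Let $z$ be the
generalized inverse of $y(t,\cdot)$. If $f$ is locally absolutely continuous, then
$d(f\circ y)=z_\#(f'\,dx)$. This measure is absolutely continuous with respect to
$dy(t)$, and it equals $f'(y)\,dy(t)$ away from the atoms. In particular, if
$q\,d\xi$ is the absolutely continuous part of $dy(t)$, then
\begin{equation}\label{eq:area}
\int g(y)\,q\,d\xi\le\int g\,dx\qquad\text{for all Borel functions }g\ge0 .
\end{equation}
Moreover, the measures $dU(t)$ and $dQ(t)$ have uniformly bounded total variation. By
Lemma~\ref{lem:char},
\begin{equation}\label{eq:meas}
dy(t)=dy(s)+\int_s^t dU(t')\,dt',\qquad dU(t)=dU(s)-\int_s^t dQ(t')\,dt' .
\end{equation}
Thus $t\mapsto dy(t)$ is continuous in total variation. Choose a Lebesgue null set
$Z$ that carries the singular part of $dy(t)$ for all rational $t$. By continuity it
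does so for every $t$, and so it also carries the singular parts of $dU(t)$ and
$dQ(t)$.

Now restrict \eqref{eq:meas} to the complement of $Z$. Since
$P_{xx}=P-u^2-\frac12|w|^2$, we obtain, after modifying $q(t,\cdot)$ on null sets,
\[
q_t=u_x(t,y)\,q,\qquad q_{tt}=\big(F+\tfrac12|w(t,y)|^2\big)q .
\]
The second part of Lemma~\ref{lem:char} gives $\rho(t,y)q=r$, and (i) follows.

By Fubini's theorem, for a.e.\ $\xi$ we have $q_{tt}=Fq+(q_t^2+r^2)/(2q)$ a.e.\ on
$\{t:q>0\}$. Hence $v=(q_t+ir)/q$ satisfies $v_t=F-\frac12v^2$ there. For $t_1$ in the
component, $\psi=q(t_1)^{1/2}\exp(\frac12\int_{t_1}^tv)$ has the properties in (ii).
\end{proof}

The Wronskian $2\operatorname{Im}(\bar\psi\psi_t)=r$ is constant, and the zeros of
$\psi$ are simple. So if $q$ vanishes at an endpoint $t_0$ of a component, then
$r=0$, and as $t\to t_0$ within the component,
\begin{equation}\label{eq:zero}
v=\frac{2\psi_t}{\psi}=\frac{2+o(1)}{t-t_0},\qquad
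|v|^2q\to4|\psi_t(t_0)|^2>0 .
\end{equation}

\subsection{From Eulerian to Lagrangian variables for dissipative solutions}

For a family with $y(0,\xi)=\xi$, let $\psi$ be the solution of \eqref{eq:psi} with
$\psi(0)=1$ and $\psi_t(0)=\frac12w_0(\xi)$. Let $\tau(\xi)$ be its first zero, with
$\tau=\infty$ if there is none, and put
\begin{equation}\label{eq:qph}
(q,p,h)=\ind_{\{t<\tau\}}
\big(|\psi|^2,\ 2\operatorname{Re}(\bar\psi\psi_t),\ 4|\psi_t|^2\big).
\end{equation}
If $\tau<\infty$, then $\rho_0(\xi)=0$ and $\psi$ is real. The functions $q$ and $p$
are continuous in $t$, the function $h$ drops to zero at $t=\tau$, and
\begin{equation}\label{eq:lag}
q_t=p,\qquad p_t=\tfrac12h+Fq,\qquad h_t=2Fp\qquad(t\ne\tau).
\end{equation}
For $(t,\xi)$ in a compact set, Gronwall's lemma gives
\begin{equation}\label{eq:dom}
q+|p|+h\le C'(1+|w_0(\xi)|^2),
\end{equation}
where $C'$ depends only on the length of the time interval and a bound for $F$.

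\begin{theorem}\label{th:lag}
A weak solution of linear growth is dissipative if and only if there is a continuous
family of characteristics with $y(0,\xi)=\xi$ such that, for every $t$, the function
$y(t,\cdot)$ is locally absolutely continuous and $y_\xi=q$, with $q$ as in
\eqref{eq:qph}. In this case, for every $t$,
\begin{equation}\label{eq:push}
U_\xi=p,\qquad \rho\,dx=y_\#(\rho_0\,d\xi),\qquad |w|^2dx=y_\#(h\,d\xi).
\end{equation}
Moreover, $t\mapsto(u,\rho)(t)$ is right continuous in $H^1_\loc\times L^2_\loc$, and
at a.e.\ point $x=y(t,\xi)$ with $\rho(t,x)=0$,
\begin{equation}\label{eq:oleinik}
u_x(t,x)\le\frac2t+\sqrt2\,\sup_{s\le t}|U(s,\xi)| .
\end{equation}
\end{theorem}

\begin{proof}
Assume that the solution is dissipative.

\emph{Step 1.} Consider any family as in Lemma~\ref{lem:family}, with its function
$q$. By \eqref{eq:area} and (D2), for a.e.\ $\xi$ with $r=0$ the function
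$\ind_{\{q>0\}}\max(v,0)^3q$ is locally integrable in $t\in(0,T)$. By
\eqref{eq:zero}, no component of $\{q>0\}$ can then begin at a zero $t_0>0$ of $q$.
Thus, for a.e.\ $\xi$,
\begin{equation}\label{eq:nobirth}
q(t_1,\xi)>0\quad\Longrightarrow\quad q(t,\xi)>0\ \text{ for }0<t\le t_1 .
\end{equation}

\emph{Step 2.} If $s>0$, we claim that also $q(0,\xi)>0$ a.e. Let $A$ be a bounded
set of labels on which $q(0,\xi)=0$. Since $q(s,\xi)=1$, we have $q>0$ on $(0,s]$. By
\eqref{eq:zero}, Fatou's lemma and \eqref{eq:area}, for some $R$ and every $K$,
\[
\int_A4|\psi_t(0,\xi)|^2d\xi\le
\liminf_{j\to\infty}\int_{-R}^R\big(|w|^2\ind_{\{|w|>K\}}\big)(1/j,x)\,dx .
\]
By (D1) the right-hand side tends to zero as $K\to\infty$. Hence $A$ is a null set.

\emph{Step 3.} Suppose that two characteristics satisfy $\gamma_1(0)=\gamma_2(0)$ and
$\gamma_1(s)<\gamma_2(s)$. We may assume $\gamma_1\le\gamma_2$. Let $z(\cdot,x)$ be
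the largest characteristic through $(s,x)$. The family
$\max(\gamma_1,\min(z,\gamma_2))$, for $\gamma_1(s)<x<\gamma_2(s)$, is constant in $x$
at $t=0$, which contradicts Step 2. Thus exactly one characteristic $y(\cdot,\xi)$
starts from $(0,\xi)$. It follows that $y$ is continuous and that $y(t,\cdot)$ is
nondecreasing and onto.

Since $y(s,z(0,x))=x$, we have $dy(s)=z(0,\cdot)_\#dx$. If $Z$ is a null set, then
\eqref{eq:area} and Step 2, applied to the family $z$, show that $z(0,x)\notin Z$ for
a.e.\ $x$. Hence $dy(s)$ is absolutely continuous. By Lemma~\ref{lem:family} and
\eqref{eq:nobirth}, its density is $|\psi|^2$ for $s<\tau$ and zero afterwards. This
is the required representation.

\emph{Step 4.} Conversely, assume the representation. Lemmas~\ref{lem:char} and
\ref{lem:family} give $w(t,y)=2\psi_t/\psi$ for a.e.\ $\xi$ with $t<\tau(\xi)$, as well
as \eqref{eq:push}. By \eqref{eq:dom}, $t\mapsto h(t,\cdot)$ is right continuous in
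$L^1_\loc$. So the local $L^2$ norms of $w$ are right continuous, and weak continuity
gives strong right continuity. In particular (D1) holds.

On the vacuum set, $v=2\psi_t/\psi$ is real and $v_t\le k^2-\frac12v^2$, where
$k=\sup_{s\le t}|U(s,\xi)|$. Hence $\tilde v=v-\sqrt2k$ satisfies
$\tilde v_t\le-\frac12\tilde v^2$ wherever it is positive. This gives
\eqref{eq:oleinik}, and therefore (D2).
\end{proof}

In particular, a dissipative solution of linear growth remains dissipative when it is
restarted at a later time. The next result is the one we take from \cite{GHR}.

\begin{theorem}[{\cite[Theorems 3.13 and 6.2]{GHR}}]\label{th:GHR}
For $(u_0,\rho_0)\in H^1(\R)\times L^2(\R)$ there is a global weak solution, bounded in
$H^1\times L^2$ on bounded time intervals, with a continuous family of
characteristics $\hat y(t,\zeta)$ as follows. The function $\hat y(0,\cdot)$ is the
inverse of $\zeta(x)=x+\int_{-\infty}^x|w_0|^2$, and $\hat y(t,\cdot)$ is
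nondecreasing and Lipschitz. For a.e.\ $\zeta$, the derivative $\hat y_\zeta$ is
continuous in $t$ and stays zero once it has vanished.
\end{theorem}

The family $y(t,\xi)=\hat y(t,\zeta(\xi))$ is locally absolutely continuous in $\xi$.
By Lemma~\ref{lem:family} it satisfies the condition of Theorem~\ref{th:lag}, so this
solution is dissipative in our sense. The same argument applies to the solutions with
nonvanishing asymptotics in \cite{GHR}.

\section{Stability of solutions}\label{sec:stab}

\subsection{A priori estimates}

Write $\langle m,f\rangle=\int(uf+u_xf')\,dx$ for the action of $m=u-u_{xx}$. For
$c\ne0$ and real $f\in H^1$ with compact support, define
\begin{equation}\label{eq:form}
\begin{aligned}
\Lc_c(f)&=c^2\int(4f'^2+f^2)\,dx-2c\langle m,f^2\rangle-\int\rho^2f^2dx\\
&=\int\big((2cf'-u_xf)^2-Wf^2\big)dx,\qquad W=|w|^2+2cu-c^2 .
\end{aligned}
\end{equation}
Up to the factor $4c^2$, this is the quadratic form of the isospectral problem
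$-f''+\frac14f=zmf+z^2\rho^2f$ at $z=1/(2c)$. We say that $\Lc_c\ge0$ on an open
interval if $\Lc_c(f)\ge0$ for all $f$ with compact support in it.

\begin{lemma}\label{lem:prop}
Let $(u,\rho)$ be a dissipative solution of linear growth, and let $c\neq0$. Assume
that $\Lc_c\ge0$ on $(\alpha,\beta)$ at time $0$, and that $|U|\le k$ on
$[0,t_1]\times[\alpha,\beta]$. Then, at time $t_1$,
\[
\Lc_c\ge0\quad\text{on}\quad\big(\alpha+(k+|c|)t_1,\ \beta-(k+|c|)t_1\big).
\]
\end{lemma}

\begin{proof}
By reflection we may assume $c>0$. Fix $T'\in(t_1,T)$.

\emph{Step 1: a Riccati function at time $0$.} The Euler--Lagrange equation of $\Lc_c$
is the linear system
\[
2cf'=u_xf+g,\qquad 2cg'=-u_xg-Wf .
\]
Take the solution with $f(\alpha)=0$ and $g(\alpha)=1$. Suppose that $f(x_1)=0$ for
some $x_1\in(\alpha,\beta)$. Then $f\ind_{[\alpha,x_1]}$ has $\Lc_c=0$. It therefore
minimizes $\Lc_c$ on $H^1_0(\alpha,\beta)$ and solves the system across $x_1$. This
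forces $g(x_1)=0$, which is impossible. So $\omega_0=-g/f$ is well defined on
$(\alpha,\beta)$, and
\begin{equation}\label{eq:ric}
2c\,\omega_0'=W-2u_x\omega_0+\omega_0^2 .
\end{equation}
After shrinking the interval by an arbitrarily small amount, we may assume that
$\omega_0$ is absolutely continuous on $[\alpha,\beta]$.

\emph{Step 2: a monotone quantity.} For $\xi\in[\alpha,\beta]$ let $\phi$ solve
\[
\phi_{tt}=\tfrac12G\phi,\qquad G=F-cU+\tfrac12c^2,\qquad
\phi(0)=1,\quad\phi_t(0)=\tfrac12\omega_0(\xi).
\]
By \eqref{eq:dom} and \eqref{eq:push}, the maps
$\xi\mapsto y(\cdot,\xi),\,U(\cdot,\xi)\in C[0,T']$ and
$\xi\mapsto G(\cdot,\xi)\in L^1(0,T')$ are the indefinite Bochner integrals of $q$,
$p$ and $G_\xi=(2U-c)p-Qq$. The solution of a linear equation depends smoothly on its
coefficient and its data. Hence $\xi\mapsto\phi(\cdot,\xi)\in C^1[0,T']$ is absolutely
continuous and a.e.\ differentiable, and
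$(\phi\phi_{t\xi}-\phi_t\phi_\xi)_t=\frac12G_\xi\phi^2$. Put
\[
\mathcal I=4c(\phi\phi_{t\xi}-\phi_t\phi_\xi)-\phi^2h+4\phi\phi_tp-4\phi_t^2q
-(2cU-c^2)\phi^2q .
\]
For $t\ne\tau$, by \eqref{eq:lag} and $U_t=-Q$, the time derivatives of the five terms
are
\begin{gather*}
2c\phi^2\big((2U-c)p-Qq\big),\qquad -2\phi\phi_th-2F\phi^2p,\\
4\phi_t^2p+2G\phi^2p+2\phi\phi_th+4F\phi\phi_tq,\qquad -4G\phi\phi_tq-4\phi_t^2p,\\
2cQ\phi^2q-(2cU-c^2)(2\phi\phi_tq+\phi^2p).
\end{gather*}
Since $2cU-c^2=2(F-G)$, they add up to zero. At $t=\tau$ the quantity $\mathcal I$
jumps by $\phi^2h(\tau-)\ge0$, and $\mathcal I(0)=0$ by \eqref{eq:ric}. Therefore, for
a.e.\ $\xi$,
\begin{equation}\label{eq:I}
\mathcal I(t,\xi)\ge0\qquad\text{for all }t\in[0,T'].
\end{equation}

\emph{Step 3: the zeros of $\phi$.} Let $\sigma(\xi)$ be the first zero of
$\phi(\cdot,\xi)$. Zeros are simple. So the set $\{\sigma<T'\}$ is relatively open,
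and on it $\sigma$ is locally absolutely continuous with
$\sigma'=-\phi_\xi/\phi_t$. At $t=\sigma$, \eqref{eq:I} reads
$-4c\phi_t\phi_\xi\ge4\phi_t^2q$, that is,
\[
c\,\sigma'(\xi)\ge q(\sigma(\xi),\xi)\ge0 .
\]
Suppose that $\sigma(\xi)\le t_1$. The set $\{\sigma\le t_1\}$ is closed, so
monotonicity gives $\sigma\le t_1$ on all of $[\alpha,\xi]$. On this interval,
\[
\frac{d}{d\eta}\,y(\sigma(\eta),\eta)=U\sigma'+q\le(k+c)\sigma' .
\]
Follow the characteristic $\alpha$ up to time $\sigma(\alpha)$, then this curve, and
then the characteristic $\xi$ up to time $t_1$. We find
$y(t_1,\xi)\le\alpha+(k+c)t_1$. Consequently, every label $\xi$ for which $y(t_1,\xi)$
lies in the interval of the lemma belongs to $(\alpha,\beta)$ and has
$\phi(t_1,\xi)>0$.

\emph{Step 4: conclusion.} On these labels put $\omega=2\phi_t/\phi$ at time $t_1$.
Dividing \eqref{eq:I} by $\phi^2$ gives
$2c\,\omega_\xi\ge(W-2u_x\omega+\omega^2)q$, where $W$ and $u_x$ are evaluated at $y$.
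Multiply by $f(y)^2$ and integrate by parts. With $g=2cf'-u_xf$ we get
\[
0\le\int\big(-2\omega fg-\omega^2f^2-Wf^2\big)q\,d\xi
\le\int(g^2-Wf^2)\,dx=\Lc_c(f).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:equiv}
There are absolute constants $C_0,C_1\ge1$ such that the following holds at any fixed
time.
\begin{enumerate}
\item[(i)] If $\N\le A$ on $[\alpha,\beta]$ and $|c|\ge C_0A$, then $\Lc_c\ge0$ on
$(\alpha,\beta)$.
\item[(ii)] Let $(u,\rho)\in H^1\times L^2$ and $c(x)=b+a|x|$ with $0<a\le b$. If
$\Lc_{\pm c(x)}\ge0$ on $(x-2,x+2)$ for every $x$, then $\N(x)\le C_1c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split the interval into pieces of length at most $2$ and apply the Sobolev
inequality on each. This gives $|\langle m,f^2\rangle|\le CA\|f\|_{H^1}^2$ and
$\int\rho^2f^2\le CA^2\|f\|_{H^1}^2$.

(ii) For $f$ supported in $(x-2,x+2)$ we have
\[
2c(x)|\langle m,f^2\rangle|+\int\rho^2f^2\le4c(x)^2\|f\|_{H^1}^2 .
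\]
Let $\chi$ be a cutoff equal to $1$ on $[x-1,x+1]$. The choice $f=\chi$ bounds $\rho$.
Polarization, applied to the product $f\chi$, gives
$|\langle m,f\rangle|\le Cc(x)\|f\|_{H^1}$ for $f\in H^1_0(x-1,x+1)$. By a partition
of unity,
\[
|\langle m,f\rangle|\le C\sum_{j\in\mathbb Z}c(j)\|f\|_{H^1(j-1,j+1)}
\qquad\text{for all }f\in H^1(\R).
\]
Take $f=e^{-|\cdot-x|}u$ and put $E=\int e^{-|z-x|}(u^2+u_x^2)\,dz$. Then
$\langle m,f\rangle\ge E/2$ and $\|f\|_{H^1(j-1,j+1)}\le Ce^{-|j-x|/2}E^{1/2}$. Since
$c(j)\le c(x)(1+|j-x|)$, we obtain $E^{1/2}\le Cc(x)$.
\end{proof}

\begin{proposition}\label{prop:apriori}
There are absolute constants $B_0,\theta_0>0$ such that every solution from
Theorem~\ref{th:GHR} with $\N_0(x)\le b+a|x|$, where $0<a\le b$, satisfies
\[
\N(t,x)\le B_0(b+a|x|)\qquad\text{for }0\le t\le\theta_0/a .
\]
\end{proposition}

\begin{proof}
Put $g(x)=b+a|x|$, $B_0=5C_0C_1$ and $\theta_0=(10B_0+3C_0)^{-1}$. Assume that
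$|u|\le2B_0g$ up to a time $t\le\theta_0/a$. Then
$g(y(s,\xi))\le e^{2B_0\theta_0}g(\xi)\le2g(\xi)$ for $s\le t$.

Fix $x$, and let $\ell=g(x)/a\ge1$ and $[\alpha,\beta]=[x-4\ell,x+4\ell]$. On this
interval $g\le5g(x)$. By Lemma~\ref{lem:equiv}(i), Lemma~\ref{lem:prop} applies with
$c=\pm5C_0g(x)$ and $k=20B_0g(x)$. Since $(k+|c|)t\le2\ell$, we get $\Lc_c\ge0$ on
$(x-2,x+2)$ at time $t$. Lemma~\ref{lem:equiv}(ii) now gives
$|u(t,\cdot)|\le\N(t,\cdot)\le B_0g$.

The function $t\mapsto\sup_x|u(t,x)|/g(x)$ is continuous, because $u$ is bounded and
continuous and $g\to\infty$. It starts at a value at most $1$, so it cannot reach
$2B_0$ on $[0,\theta_0/a]$.
\end{proof}

\subsection{Stability results}

At distance $R$ from the origin, perturbations can be amplified at a rate of order
$R$, while the influence of that region on the origin is exponentially small in $R$.
The next proof balances these two effects.

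\begin{theorem}\label{th:uniq}
Two dissipative solutions of linear growth with the same initial data coincide.
\end{theorem}

\begin{proof}
Let both solutions satisfy $\N\le M(1+|x|)$ on $[0,T']$, and mark the second by a
tilde. We show that they agree for $t\le\min(T',1/(4KM))$, where $K\ge1$ is an absolute
constant. The theorem then follows by restarting.

\emph{Step 1: setup.} Fix $R\ge2$ and rescale with $\lambda=1/(MR)$. Then
$\N\le1+|x|/R$, and we consider times up to $t_*=\min(MRT',R/(4K))$. There is an
absolute constant $L\ge1$ that bounds $|U|$, $|Q|$ and $|F|$ for both solutions when
$|\xi|\le R$ and $t\le t_*$. We take $K\ge8L$; the constants $C$ below do not depend
on $K$ or $R$. Let $\Psi=(\psi,\psi_t)$, where $\psi$ is continued past $\tau$ by
\eqref{eq:psi}, and put
\[
d(t,\xi)=\int_0^te^{2L(t-s)}\big(|F-\tilde F|+|Q-\tilde Q|\big)(s,\xi)\,ds .
\]
Gronwall's lemma gives $|\Psi(s)|\le e^{L|t-s|}|\Psi(t)|$, and then
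\[
|U-\tilde U|\le d,\qquad|\Psi-\tilde\Psi|\le d\,|\Psi| .
\]
Define $R_t=R-2Kt\ge R/2$ and
\[
\Omega_t=\{\xi:|y(t,\xi)|\le R_t\},\qquad
\Phi(t,\xi)=\tfrac12\exp\big(\tfrac12(|y(t,\xi)|-R_t)\big).
\]
The intervals $\Omega_t\subset[-R,R]$ shrink as $t$ increases, and $\Phi\le\frac12$ on
$\Omega_t$. Writing $D_s=|y(s,\xi)-y(s,\eta)|$, we have for $s\le t$ and
$|\xi|,|\eta|\le R$
\begin{equation}\label{eq:Phi}
\Phi(s,\xi)\le e^{-K(t-s)/2}\Phi(t,\xi),\qquad
\Phi(s,\eta)\le e^{D_s/2}\Phi(s,\xi).
\end{equation}
By \eqref{eq:push}, for $\xi\in\Omega_s$,
\begin{equation}\label{eq:mass}
\int_{\Omega_s\cap\{\tau>s\}}e^{-D_s/2}|\Psi(s,\eta)|^2d\eta
\le\int_{-R}^Re^{-|y(s,\xi)-z|/2}(1+|w|^2)\,dz\le C .
\end{equation}

Assume that $d(s,\xi)\le\Phi(s,\xi)$ for all $s\le t$ and $\xi\in\Omega_s$. We shall
prove that $d(t,\cdot)\le C\Phi(t,\cdot)/K$ on $\Omega_t$. Integrating in time, the
assumption gives on $\Omega_s$
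\begin{equation}\label{eq:diff}
|y-\tilde y|\le\Phi,\qquad |\Psi-\tilde\Psi|\le\Phi|\Psi|,\qquad
|\psi-\tilde\psi|\le\frac4K\Phi|\Psi| .
\end{equation}

\emph{Step 2: the breaking times.} Let $\underline\tau=\min(\tau,\tilde\tau)$ and
$S(\eta)=[\underline\tau,\max(\tau,\tilde\tau))\cap[0,t]$. Suppose that
$\underline\tau\le t$ and $\eta\in\Omega_{\underline\tau}$. Then $\psi$ and
$\tilde\psi$ are real, and one of them vanishes at $\underline\tau$ with negative
derivative. Call the other one $\hat\psi$, and its coefficient $\hat F$. By
\eqref{eq:diff}, at time $\underline\tau$,
\[
0\le\hat\psi\le\frac4K\Phi|\Psi|,\qquad \hat\psi_t\le-\frac12|\Psi| .
\]
Indeed, if $\psi$ vanishes, then $\psi_t=-|\Psi|$. If $\tilde\psi$ vanishes, then
$|\psi_t|\ge\frac{\sqrt3}2|\Psi|$ and $\psi_t<\frac12|\Psi|$. The ratio
$z=-\hat\psi/\hat\psi_t$ thus starts in $[0,8\Phi/K]$, and it satisfies
$z_t=-1+\frac12\hat Fz^2\le-\frac12$ until it vanishes. Hence
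\begin{equation}\label{eq:S}
\meas S(\eta)\le\frac{16}K\Phi(\underline\tau,\eta)\le1 .
\end{equation}

\emph{Step 3: the pressure.} With
$\mu=(U^2|\psi|^2+2|\psi_t|^2)\ind_{\{s<\tau\}}$, \eqref{eq:push} gives
\[
P(s,y(s,\xi))=\frac12\int e^{-D_s}\mu\,d\eta,\qquad
Q(s,\xi)=-\frac12\int\sgn(\xi-\eta)e^{-D_s}\mu\,d\eta .
\]
Let $\xi\in\Omega_s$. We compare these integrals for the two solutions in three
regions.

If $\eta\notin\Omega_s$, then $|y(s,\eta)|\ge R_s$. Also
$|\tilde y(s,\eta)|\ge R_s-1$, by monotonicity and \eqref{eq:diff} at the endpoints of
$\Omega_s$. Since $\N\le1+|x|/R$, this region contributes at most
$Ce^{|y(s,\xi)|-R_s}\le C\Phi(s,\xi)$ to each integral.

If $\eta\in\Omega_s$ and $s<\underline\tau$, then by \eqref{eq:diff} and
\eqref{eq:Phi} the integrands differ by at most
$C\Phi(s,\xi)e^{-D_s/2}|\Psi(s,\eta)|^2$. By \eqref{eq:mass} the contribution is again
at most $C\Phi(s,\xi)$.

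In the remaining region both integrands vanish unless $s\in S(\eta)$. Thus
\begin{equation}\label{eq:FQ}
\big(|F-\tilde F|+|Q-\tilde Q|\big)(s,\xi)\le C\Phi(s,\xi)
+C\int_{\Omega_s}\ind_{S(\eta)}(s)\,e^{-D_s}|\Psi(s,\eta)|^2d\eta .
\end{equation}

\emph{Step 4: integration in time.} Let $\xi\in\Omega_t$. By \eqref{eq:Phi}, the first
term in \eqref{eq:FQ} contributes at most $C\Phi(t,\xi)/K$ to $d(t,\xi)$. In the
second term, group the labels $\eta$ according to the integer $n\ge0$ with
$n<\underline\tau\le n+1$. Such labels lie in $\Omega_n\cap\{\tau>n\}$, and
$S(\eta)\subset[n,n+2]$. On $S(\eta)$ we may therefore replace $D_s$ and $|\Psi(s)|$ by
$D_n$ and $|\Psi(n)|$, at the cost of a constant. By \eqref{eq:Phi} and $K\ge8L$,
\[
\Phi(\underline\tau,\eta)\le Ce^{D_n/2}e^{-4L(t-n)}\Phi(t,\xi).
\]
With \eqref{eq:S} and \eqref{eq:mass}, the second term contributes at most
\[
\frac CK\Phi(t,\xi)\sum_{0\le n<t}e^{-2L(t-n)}
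\int_{\Omega_n\cap\{\tau>n\}}e^{-D_n/2}|\Psi(n,\eta)|^2d\eta\le\frac CK\Phi(t,\xi).
\]

Now fix $K$ so large that the resulting bound is $d\le\Phi/2$. The function $d$
vanishes at $t=0$ and is Lipschitz in $t$, uniformly for $|\xi|\le R$. The function
$\Phi$ is increasing in $t$ and has a positive lower bound. So the assumption
$d\le\Phi$ persists up to $t_*$.

Return to the original time variable. For fixed $\xi$ and $t\le\min(T',1/(4KM))$, we
have shown that $|y-\tilde y|\le e^{|y|/2-R/4}$ for all large $R$. Hence $y=\tilde y$.
It follows that $u=\tilde u$, and by \eqref{eq:push} that $\rho=\tilde\rho$.
\end{proof}

\begin{theorem}\label{th:comp}
Let $(u^n,\rho^n)$ be dissipative solutions on $[0,T)$ with $\N^n\le M(1+|x|)$. Assume
that their initial data converge to $(u_0,\rho_0)$ in $H^1_\loc\times L^2_\loc$ and
that
\begin{equation}\label{eq:vac}
\meas\{x\in[-R,R]:\rho_0(x)=0,\ \rho_0^n(x)\ne0\}\to0\qquad\text{for every }R .
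\end{equation}
Then there is a dissipative solution $(u,\rho)$ of linear growth with data
$(u_0,\rho_0)$ such that $u^n\to u$ locally uniformly and $\rho^n(t)\to\rho(t)$ weakly
in $L^2_\loc$ for every $t$. Moreover, $(u^n,\rho^n)(t)\to(u,\rho)(t)$ in
$H^1_\loc\times L^2_\loc$ for all but countably many $t$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:uniq} it suffices to argue along subsequences, since the
exceptional set of times found below depends only on the limit. We work on a compact
time interval.

The equations bound $u^n_t$ in $L^2_\loc$ and $\rho^n_t$ in $H^{-1}_\loc$. So we may
assume that $u^n\to u$ locally uniformly and that $\rho^n(t)\to\rho(t)$ weakly for
each $t$, with $\rho$ weakly continuous. By \eqref{eq:dom} and the equi-integrability
of $|w_0^n|^2$, the functions $y^n$, $U^n$ and $F^n$ are locally equicontinuous in
$\xi$, uniformly in $t$. Hence we may assume that $y^n\to y$ locally uniformly, where
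$y$ is a family of characteristics of $u$. We may also assume that
$F^n(\cdot,\xi)\to F(\cdot,\xi)$ weak-$*$ for every $\xi$, for some function $F$.
Finally, we may assume that for a.e.\ $\xi$ we have $w_0^n(\xi)\to w_0(\xi)$ and, if
$\rho_0(\xi)=0$, that $\rho_0^n(\xi)=0$ for large $n$.

For such $\xi$ the functions $\psi^n$ are bounded in $W^{2,\infty}$. They converge in
$C^1$ to the solution $\psi$ of \eqref{eq:psi} with data $(1,\frac12w_0)$. Define
$\tau,q,p,h$ from $\psi$ by \eqref{eq:qph}. If $t<\tau$, then $t<\tau^n$ for large $n$.
If $t>\tau$, then $\rho_0(\xi)=0$ and $\psi$ changes sign at $\tau$. As $\psi^n$ is
real for large $n$, we then have $\tau^n<t$. Thus $(q^n,p^n)\to(q,p)$ for all $t$, and
$h^n\to h$ for $t\ne\tau$. By \eqref{eq:dom} and Vitali's theorem, these limits hold
in $L^1_\loc(d\xi)$. For $h$ we must exclude the countably many $t$ with
$\meas\{\tau=t\}>0$.

Consequently $y_\xi=q$, $u_x(t,y)q=p$ and $\rho(t,y)q=\rho_0$. Since
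$p+i\rho_0=2\bar\psi\psi_t$ for $t<\tau$, this gives $|w(t,y)|^2q=h$. For
nonexceptional $t$ and $\xi_1<\xi_2$, therefore,
\[
\int_{y^n(t,\xi_1)}^{y^n(t,\xi_2)}|w^n|^2dx=\int_{\xi_1}^{\xi_2}h^n\,d\xi
\longrightarrow\int_{\xi_1}^{\xi_2}h\,d\xi=\int_{y(t,\xi_1)}^{y(t,\xi_2)}|w|^2dx .
\]
So the weak convergence of $w^n(t)$ is strong. Then $P^n(t)$ converges locally
uniformly to the pressure $P(t)$ of $(u,\rho)$. It follows that $(u,\rho)$ is a weak
solution and that $F=U^2-P(t,y)$. By Theorem~\ref{th:lag} it is dissipative.
\end{proof}

\section{Global semigroup of solutions}

Let $\mathcal D$ be the set of $(u_0,\rho_0)\in H^1_\loc\times L^2_\loc$ with
$\N_0(x)=o(|x|)$ as $|x|\to\infty$. We use the convention $\theta/0=\infty$.

\begin{theorem}\label{th:main}
There are absolute constants $B,\theta>0$ with the following properties. Let
$(u_0,\rho_0)\in H^1_\loc(\R)\times L^2_\loc(\R)$ satisfy
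\[
a_0=\limsup_{|x|\to\infty}\frac{\N_0(x)}{|x|}<\infty .
\]
\begin{enumerate}
\item[(i)] There is exactly one dissipative solution of linear growth on
$[0,\theta/a_0)$ with these data. It is right continuous in
$H^1_\loc\times L^2_\loc$ and satisfies \eqref{eq:oleinik}.
\item[(ii)] If $\N_0(x)\le b+a|x|$ with $0\le a\le b$, then
$\N(t,x)\le B(b+a|x|)$ for $t<\theta/a$.
\item[(iii)] Let $(u_0^n,\rho_0^n)$ satisfy the bound in (ii) and \eqref{eq:vac}, and
converge to $(u_0,\rho_0)$ in $H^1_\loc\times L^2_\loc$. Then the solutions converge
on $[0,\theta/a)$ as in Theorem~\ref{th:comp}.
\item[(iv)] For data in $\mathcal D$ the solution is global, and the solution
operators form a semigroup on $\mathcal D$. It extends the flow of $(u,\rho)$
constructed in \cite{GHR}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B=2B_0$ and $\theta=\theta_0/2$, and let $\N_0\le b+a|x|$ with $0<a\le b$. Let
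$\chi_n(x)=\min(1,\max(0,n-|x|))$. The data $(\chi_nu_0,\chi_n\rho_0)$ have compact
support, satisfy \eqref{eq:vac}, and have local norm at most $2\N_0$. By
Theorem~\ref{th:GHR} and Proposition~\ref{prop:apriori}, they have dissipative
solutions with $\N^n\le B(b+a|x|)$ on $[0,\theta/a)$. Theorem~\ref{th:comp} gives a
dissipative solution with data $(u_0,\rho_0)$. It obeys the same bound by lower
semicontinuity.

Every $a>a_0$ is admissible for a suitable $b$, and by Theorem~\ref{th:uniq} the
resulting solutions agree where they are both defined. Together with
Theorem~\ref{th:lag} this proves (i) and (ii); the case $a=0$ of (ii) follows by
letting $a\to0$. Part (iii) follows from (ii) and Theorem~\ref{th:comp}.

If $a_0=0$, then (ii) applies with arbitrarily small $a$, so the solution stays in
$\mathcal D$. The semigroup property and the agreement with \cite{GHR} follow from
uniqueness.
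\end{proof}

Some condition like \eqref{eq:vac} is needed in (iii). Indeed, solutions with small
positive density approximate the conservative solutions of the CH equation
\cite[Theorem 6.3]{GHRc}. The continuity result \cite[Lemma 7.3]{GHR} requires the
vacuum sets to be equal.

For bounded data, the estimate in (ii) has a sharp form.

\begin{corollary}
Let $\N_0$ be bounded, and let $\Lambda(t)$ be the infimum of all $c>0$ such that
$\Lc_{\pm c}\ge0$ on $\R$ at time $t$. Then $\Lambda$ is finite and nonincreasing, and
$\|u(t)\|_{L^\infty}\le\Lambda(t)$, with equality for a single peakon.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(ii), $\N$ is bounded. Finiteness follows from
Lemma~\ref{lem:equiv}(i), and monotonicity from Lemma~\ref{lem:prop} with
$\alpha\to-\infty$ and $\beta\to\infty$. By density we may take $f=e^{-|\cdot-x|/2}$
in \eqref{eq:form}, which gives $4c|u(x)|\le4c^2$. For $u=c_0e^{-|x|}$ and $\rho=0$ we
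have $\langle m,f^2\rangle=2c_0f(0)^2$ and $4f(0)^2\le\int(4f'^2+f^2)$, so
$\Lambda=|c_0|$.
\end{proof}

\section{Optimality of the assumptions}

\subsection{Existence}

The solution $u=-ax/(1-3at)$, $\rho=0$ shows that linear growth can lead to blow-up
at time $1/(3a)$. The next result applies to all weak solutions, dissipative or not
and of any growth. Its proof uses the test function method; cf.~\cite{MP}.

\begin{theorem}\label{th:nonex}
Let $g\colon[0,\infty)\to(0,\infty)$ be nondecreasing, and let
$a=\limsup_{r\to\infty}g(r)/r\in(0,\infty]$. There are data with $\N_0(x)\le g(|x|)$
that have no weak solution on $[0,T)$ for any $T>43/a$. In particular, if $a=\infty$
they have no local weak solution.
\end{theorem}

\begin{proof}
Consider any weak solution on $[0,T)$. Let $0<T'<T$, and let $K$ bound $|u|$ and
$\frac12u^2+P$ on $[0,T']\times[0,1]$. Let $\varphi$ equal $1+x/R$ on $[-R,0]$, equal
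$1-x$ on $[0,1]$, and vanish elsewhere. Put $I(t)=\int u\varphi\,dx$. Since $P\ge0$,
\[
I'=\int\big(\tfrac12u^2+P\big)\varphi'\,dx\ge\frac1{2R}\int_{-R}^0u^2dx-K,
\qquad
I\le\Big(\frac R3\int_{-R}^0u^2dx\Big)^{1/2}+K .
\]
Thus $Z=I-K-K(T'-t)$ satisfies $Z'\ge\frac3{2R^2}\max(Z,0)^2$. As $Z$ is finite on
$[0,T']$, we must have $Z(0)\le2R^2/(3T')$. Since $K$ does not depend on $R$,
\begin{equation}\label{eq:nec}
\limsup_{R\to\infty}\frac1{R^2}\int_{-R}^0\Big(1+\frac xR\Big)u_0\,dx\le\frac2{3T}.
\end{equation}
Now put $g(r)=g(0)$ for $r<0$, and take $\rho_0=0$ and
$u_0(x)=\frac14\int_{|x|-2}^{|x|-1}g(r)\,dr$. Then $\N_0(x)\le g(|x|)$. For $R=2(r+2)$
we have $u_0\ge g(r)/4$ on $[-R,-R/2]$, so the expression in \eqref{eq:nec} is at least
$g(r)/(64(r+2))$. Hence $T\le128/(3a)$.
\end{proof}

\subsection{Uniqueness}

We now take $\rho=0$ and use multipeakons $v=\sum_{j=1}^{n+1}p_je^{-|x-x_j|}$, with
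time variable $s$. These are weak solutions, and they conserve the energy
$E=\|v\|_{H^1}^2$, as long as the peaks are distinct and satisfy \cite{CH}
\begin{equation}\label{eq:peak}
\dot x_j=v(x_j),\qquad \dot p_j=p_j\sum_ip_i\sgn(x_j-x_i)e^{-|x_j-x_i|}.
\end{equation}
Call $v$ \emph{ordered} if $x_1<\dots<x_{n+1}$ and $p_1,\dots,p_n<0<p_{n+1}$, where
$n\ge0$. We write $\gamma=x_{n+1}$ and $V=v(\gamma)$. The next lemma splits the leading
peak in two by adding energy to it. This is a collision run backwards, and resolving it
by a change of variables is a familiar idea; cf.~\cite{BC1,HR3}.

\begin{lemma}\label{lem:split}
Let $v_*$ be ordered with $V_*>0$, and let $\upsilon>0$. There is a weak solution
$v(s)$, $s\ge0$, with $v(0)=v_*$, which for $s>0$ is ordered, has one more peak, has
energy $E_*+\upsilon$, and satisfies $v_x\ge-|v|$. As $s\downarrow0$ we have
$(\gamma,V)\to(\gamma_*,V_*)$, and $v\to v_*$ in $H^1(-\infty,x)$ for each
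$x<\gamma_*$. Moreover, $V$ is nondecreasing and
\begin{equation}\label{eq:gain}
\dot V\ge\tfrac14\upsilon-\tfrac12(V^2-V_*^2)-(V-V_*)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For an ordered multipeakon with $n+1$ peaks put
\[
\beta_j=-\sum_{i\le j}p_ie^{x_i},\quad \ell_j=e^{-x_j}-e^{-x_{j+1}},\quad
A_j=\beta_j\ell_j,\quad J_j=\beta_j^2\ell_j,\quad\Sigma_j=\sum_{i<j}J_i .
\]
For $j\le n$ we have $\beta_j>0$ and $v-v_x=-2\beta_je^{-x}$ on $(x_j,x_{j+1})$. Also
$v_x=v$ for $x<x_1$ and $v_x=-v$ for $x>\gamma$. Hence $v_x\ge-|v|$, and
\begin{equation}\label{eq:E}
V=-\beta_{n+1}e^{-\gamma},\qquad
E=2V^2+2\sum_{j\le n}J_j(e^{-x_j}+e^{-x_{j+1}}).
\end{equation}
By \eqref{eq:peak}, $\frac{d}{ds}(p_je^{x_j})=e^{-x_j}(\beta_j^2-\beta_{j-1}^2)$.
Summation by parts gives $\dot\beta_j=-e^{-x_j}\beta_j^2-\Sigma_j$. In addition,
$\dot\ell_j=-\int_{x_j}^{x_{j+1}}e^{-x}(v-v_x)\,dx=A_j(e^{-x_j}+e^{-x_{j+1}})$. In the
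coordinates $(A_j,J_j,\gamma,V)$, the system \eqref{eq:peak} therefore becomes
\begin{equation}\label{eq:AJ}
\dot A_j=e^{-x_{j+1}}J_j-\ell_j\Sigma_j,\quad
\dot J_j=-A_j(J_j+2\Sigma_j),\quad
\dot\gamma=V,\quad \dot V=e^{-\gamma}\Sigma_{n+1},
\end{equation}
where $\ell_j=A_j^2/J_j$ and $e^{-x_j}=e^{-\gamma}+\ell_j+\dots+\ell_n$. This system is
smooth whenever all $J_j>0$, even if $A_n=0$.

Let $v_*$ have $n$ peaks. Solve \eqref{eq:AJ} starting from the coordinates of $v_*$,
supplemented by $A_n=0$ and $J_n=\frac14e^{\gamma_*}\upsilon$. Initially
$\dot A_n=\upsilon/4$. So for small $s>0$ we obtain a multipeakon with $n+1$ distinct
peaks. It is ordered, because $\beta_n=J_n/A_n\to+\infty$ as $s\downarrow0$. Its energy
is $E_*+\upsilon$ by \eqref{eq:E}. For $x<\gamma$ we have
\[
v(x)=Ve^{x-\gamma}+\int_x^\gamma e^{x-z}(v-v_z)\,dz,\qquad
\int_{x_n}^\gamma|v-v_z|\,dz=2A_n\to0 .
\]
Hence $v$ is continuous up to $s=0$ and converges as stated.

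The signs of the $p_j$ are preserved by \eqref{eq:peak}. Since
$v_x\ge-|v|\ge-\sqrt E$, the distances between the peaks decrease at most
exponentially. The energy then bounds the $p_j$, and the solution is global.

Finally let $H=e^{-\gamma}J_n$. By \eqref{eq:AJ} we have $\dot A_n\le H\le\dot V$, so
that $A_n\le V-V_*$. Therefore
\[
\dot H=-VH-A_ne^{-\gamma}(J_n+2\Sigma_n)\ge-\big(V+2(V-V_*)\big)\dot V .
\]
Integrating from $H(0)=\upsilon/4$ and using $\dot V\ge H$ gives \eqref{eq:gain}.
\end{proof}

\begin{remark}\label{rem:sharp}
Apply the lemma to a single peakon. On the new gap, which has length $O(s^2)$, we have
$v_x=O(1/s)$; elsewhere $v_x$ is bounded. Thus $v_x\in L^p_\loc$ for all $p<3$.
Splitting at time $1$ shows that Theorem~\ref{th:uniq} fails if the exponent $3$ in
(D2) is replaced by any $p<3$. Splitting at time $0$ shows that (D1) cannot be
omitted.
\end{remark}

\begin{theorem}\label{th:nonuniq}
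For every $\eps>0$ there are data $(u_0,0)\in\mathcal D$ and a global dissipative
solution with these data which satisfies $\N(t,x)\le C_\eps(1+|x|)^{1+\eps}$ and
differs from the solution of Theorem~\ref{th:main}.
\end{theorem}

\begin{proof}
We construct the solution backwards in time. Choose $\delta\in(0,\frac12)$ with
$\eps'=\delta/(3-\delta)\le\eps$, and put $\nu=(1-2\delta)/(3-\delta)>0$. Let $N$ be a
large integer. In this proof, constants may depend on $\delta$ but not on $N$.

\emph{Step 1: an accelerating peak.} For $k\ge N$ define
\[
V_k=k^3,\qquad\Delta_k=V_{k+1}-V_k,\qquad
\upsilon_k=2(V_{k+1}^2-V_k^2)+8\Delta_k^2 .
\]
Let $s_N=0$ and $s_{k+1}=s_k+k^{-1-\delta}$. Then $s_k\to S\le CN^{-\delta}$. Start at
$s=0$ with a single peakon of height $V_N$ at $\gamma=N^{3-\delta}$. At each time $s_k$
apply Lemma~\ref{lem:split} with $\upsilon=\upsilon_k$. This defines a weak solution $v$
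on $[0,S)$.

We claim that $V(s_k)\ge V_k$. If this holds for $k$, then \eqref{eq:gain} gives
$\dot V\ge\Delta_k^2$ on $(s_k,s_{k+1})$ as long as $V\le V_{k+1}$. Since
$1/\Delta_k\le k^{-1-\delta}$, the claim holds for $k+1$.

On $(s_k,s_{k+1})$ the energy is
$E=2V_{k+1}^2+8\sum_{j=N}^k\Delta_j^2\le2V_k^2+Ck^5$, and $2V_k^2\le2V^2\le E$. Hence
$V\asymp k^3$, and by integration $\gamma\asymp k^{3-\delta}$. In other words,
\begin{equation}\label{eq:sizes}
V\asymp\sqrt E\asymp\gamma^{1+\eps'},\qquad E-2V^2\le C\gamma^{2-\nu},
\end{equation}
and $\gamma\to\infty$ as $s\to S$. The function $v-Ve^{-|x-\gamma|}$ vanishes at
$\gamma$, so it is orthogonal to $e^{-|x-\gamma|}$ in $H^1$. Its squared norm is thus
$E-2V^2$. With $\mathcal E=v^2+v_x^2$ it follows that
\begin{equation}\label{eq:behind}
\int_{-\infty}^{3\gamma/4}\mathcal E\,dx\le C\gamma^{2-\nu}.
\end{equation}

\emph{Step 2: the waves left behind.} Let $\langle x\rangle=(1+x^2)^{1/2}$. Let $\chi$
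be a smooth cutoff with $\chi=1$ on $(-\infty,\frac14]$ and $\chi=0$ on
$[\frac12,\infty)$. Put
\[
\varphi=\langle x\rangle^{-2}\chi(x/\gamma),\qquad Y(s)=\int\varphi\,\mathcal E\,dx .
\]
The function $Y$ is continuous. Between the times $s_k$ we have the conservation law
$\mathcal E_s+(v\mathcal E-v^3+2Pv)_x=0$, so
\[
\dot Y=\int\varphi_s\,\mathcal E\,dx+\int\varphi_x(v\mathcal E-v^3+2Pv)\,dx .
\]
Here $|\varphi_s|\le C\dot\gamma\gamma^{-3}$ and $|\varphi_x|\le C\langle x\rangle^{-3}$,
and both vanish for $x>\gamma/2$. By \eqref{eq:behind},
$\int_{-\infty}^{3\gamma/4}\langle x\rangle^{-2}\mathcal E\,dx\le Y+C$. Consequently
$|v|\le C\langle x\rangle(1+Y)^{1/2}$ for $x\le\gamma/2$, and
\[
\int_{-\infty}^{\gamma/2}\langle x\rangle^{-2}P\,dx\le C(1+Y)+CEe^{-\gamma/4}\le C(1+Y).
\]
We conclude that
\[
\dot Y\le C\dot\gamma\,\gamma^{-1-\nu}+C(1+Y)^{3/2}.
\]
The quantities $Y(0)$, $S$ and $\gamma(0)^{-\nu}$ all tend to zero as $N\to\infty$. So
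for large $N$ we have $Y\le1$ on $[0,S)$. The local norm \eqref{eq:N} of $v$ is then at
most $C\langle x\rangle$ for $x\le\gamma/4-1$. For the remaining $x$ it is at most
$\sqrt E\le C\langle x\rangle^{1+\eps'}$, by \eqref{eq:sizes}.

\emph{Step 3: reversal of time.} By these bounds $v_s$ is bounded in $L^2_\loc$, so $v$
extends continuously to $s=S$. For $x<\gamma$ we have $v_{xx}\ge v$ in the sense of
distributions. Thus $v_x$ is locally bounded in $BV$ as $s\to S$, and $v(s)\to v(S)$
strongly in $H^1_\loc$. By Fatou's lemma,
$\int\langle x\rangle^{-2}\mathcal E(S,x)\,dx\le1$.

Put $u(t,x)=v(S-t,-x)$ for $0\le t\le S$, and continue $u$ as a single peakon for
$t>S$. This is a weak solution with the stated growth, and $(u_0,0)\in\mathcal D$. It
satisfies (D1), and it satisfies (D2) because $u_x\le|u|$. Finally,
$u(S-s,-\gamma)/\gamma=V/\gamma\to\infty$ as $s\to S$, so $u$ is not of linear growth.
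\end{proof}

\begin{thebibliography}{99}

\bibitem{BC1} A. Bressan and A. Constantin, Global conservative solutions of the
Camassa--Holm equation, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 215--239.

\bibitem{BC2} A. Bressan and A. Constantin, Global dissipative solutions of the
Camassa--Holm equation, \emph{Anal. Appl.} 5 (2007), 1--27.

\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with
peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CI} A. Constantin and R. I. Ivanov, On an integrable two-component
Camassa--Holm shallow water system, \emph{Phys. Lett. A} 372 (2008), 7129--7132.

\bibitem{D} C. M. Dafermos, Generalized characteristics and the Hunter--Saxton
equation, \emph{J. Hyperbolic Differ. Equ.} 8 (2011), 159--168.

\bibitem{EG} J. Eckhardt and K. Grunert, A Lagrangian view on complete integrability of
the two-component Camassa--Holm system, arXiv:1605.05865.

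\bibitem{EK} J. Eckhardt and A. Kostenko, The conservative Camassa--Holm flow with
step-like irregular initial data, \emph{Proc. Lond. Math. Soc.} 130 (2025), e70050.

\bibitem{GL} Y. Gao and H. Liu, Existence, uniqueness and long-time behavior of the
$\lambda$-dissipative solutions to the two-component Hunter--Saxton system,
arXiv:2608.25420.

\bibitem{G} K. Grunert, Uniqueness of dissipative solutions for the Camassa--Holm
equation, arXiv:2311.15344.

\bibitem{GHRc} K. Grunert, H. Holden, and X. Raynaud, Global solutions for the
two-component Camassa--Holm system, \emph{Comm. Partial Differential Equations} 37
(2012), 2245--2271.

\bibitem{GHRp} K. Grunert, H. Holden, and X. Raynaud, Periodic conservative solutions
for the two-component Camassa--Holm system, arXiv:1301.1558.

\bibitem{GHR} K. Grunert, H. Holden, and X. Raynaud, Global dissipative solutions of the
two-component Camassa--Holm system for initial data with nonvanishing asymptotics,
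\emph{Nonlinear Anal. Real World Appl.} 17 (2014), 203--244. Statement numbers refer to
arXiv:1301.1445.

\bibitem{GHRa} K. Grunert, H. Holden, and X. Raynaud, A continuous interpolation between
conservative and dissipative solutions for the two-component Camassa--Holm system,
\emph{Forum Math. Sigma} 3 (2015), e1.

\bibitem{HR1} H. Holden and X. Raynaud, Global conservative solutions of the
Camassa--Holm equation---a Lagrangian point of view, \emph{Comm. Partial Differential
Equations} 32 (2007), 1511--1549.

\bibitem{HR3} H. Holden and X. Raynaud, Global conservative multipeakon solutions of the
Camassa--Holm equation, \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 39--64.

\bibitem{HR2} H. Holden and X. Raynaud, Dissipative solutions for the Camassa--Holm
equation, \emph{Discrete Contin. Dyn. Syst.} 24 (2009), 1047--1112.

\bibitem{J} G. Jamr\'oz, On uniqueness of dissipative solutions of the Camassa--Holm
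equation, arXiv:1611.00333.

\bibitem{LYY} Z. Luo, W. Ye, and Z. Yin, A complete characterization of wave breaking for
the Camassa--Holm equation, arXiv:2612.09972.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions
to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst.
Math.} 234 (2001).

\bibitem{XZ} Z. Xin and P. Zhang, On the weak solutions to a shallow water equation,
\emph{Comm. Pure Appl. Math.} 53 (2000), 1411--1433.

\end{thebibliography}

\end{document}
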